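# Compression in FA-presentable structures: all rates for (ℕ;S), and rigidity of (ℤ;+)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berdinsky, Jain, Khoussainov and Stephan constructed an FA-presentation of (ℕ;S) with a tower-type compression rate. We determine all possible rates up to polynomial equivalence. We show that every computable rate is exceeded already on the domain a\*b\*, whereas domains of subquadratic growth allow only linear rates. In the opposite direction, every FA-presentation of a torsion-free abelian group is incompressible. Building on this, we prove that the order is regular in every FA-presentation of (ℤ;+), which settles an open problem.

## 1. Known and new results

A *presentation* (FA-presentation) of a structure with domain $D$ is a surjection $\psi:L\to D$ from a regular language, under which equality and the basic relations and functions become *automatic*, that is, recognized by synchronous finite automata. Let $\ell_\psi(x)$ be the length of a shortest name of $x$, and let $L^{\le n}$ be the set of words of $L$ of length at most $n$. Following [1], put
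$$s_{\psi,\psi_0}(n)=\max\{\ell_{\psi_0}(x):\ell_\psi(x)\le n\},$$
and, for presentations of $(\mathbb N;S)$,
$$r_\psi(n)=\max\{x:\ell_\psi(x)\le n\}.$$
Here $\max\varnothing=0$. A presentation $\psi_0$ is *incompressible* if $s_{\psi,\psi_0}(n)=O(n)$ for every presentation $\psi$ of the same structure.

**Previous results.** Let $T(0)=1$ and $T(n+1)=2^{T(n)}$. The main theorem of Berdinsky, Jain, Khoussainov and Stephan [1] gives a presentation of $(\mathbb N;S)$, on a language of exponential growth, with $r_\psi(n)\ge T(n)$ for large $n$. Their proof gives $T(2^{n-1}-1)$. They also prove that every presentation of $(\mathbb N;+)$ is incompressible. They ask whether the same holds for $(\mathbb Z;+)$, and whether every presentation of $(\mathbb N;S)$ can be compressed at rate $T$.

A related problem, recorded as open in [7] and [1], asks whether $(\mathbb Z;+)$ has a presentation in which $\mathbb N$ is not regular. For $(\mathbb Z;S)$ such a presentation exists [9]. Tsankov [16] proved that $(\mathbb Q;+)$ has no presentation. Braun and Strüngmann [3] extended this: every presentable torsion-free abelian group is an extension of a free abelian group of finite rank by a finite sum of Prüfer groups.

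Encoding computations in automatic graphs is an established technique [8]. See also Gong, Khoussainov and Zhuge [6], who show that isomorphism with $(\mathbb N;S)$ is undecidable. We claim no novelty for that idea. The contributions of Theorems 1 and 2 are the optimal domain and the two-sided classification.

**New results.**

**Theorem 1.**

(a) For every computable $f:\mathbb N\to\mathbb N$ there is a bijective presentation $\psi:a^*b^*\to\mathbb N$ of $(\mathbb N;S)$ with $r_\psi(n)\ge f(n)$ for all $n$.

(b) This is optimal in two ways. Every $r_\psi$ is computable. If the domain satisfies $|L^{\le n}|=o(n^2)$, then $r_\psi(n)=\gamma n+O(1)$ for some $\gamma>0$.

(c) For every presentation $\psi_0$ of $(\mathbb N;S)$ and every computable $f$, there is a presentation $\psi$ on $a^*b^*$ with $s_{\psi,\psi_0}(n)>f(n)$ for all $n$.

Call two functions tending to infinity *polynomially equivalent* if $\log f=\Theta(\log g)$.

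**Theorem 2.** A function is polynomially equivalent to $r_\psi$ for some presentation $\psi$ of $(\mathbb N;S)$ if and only if it is polynomially equivalent to a nondecreasing $g:\mathbb N\to\mathbb N$ of one of the following kinds:

- **(T)** $g(n)\ge 2^n$, and $g(n)$ is computable from $1^n$ in time polynomial in $g(n)$;
- **(S)** $g(n)\ge n$, and $g(n)$ is computable from $1^n$ in work space $O(\log g(n))$.

For example, $n^{\log n}$, $2^{\sqrt n}$, $T(n)$ and the Ackermann function all occur up to polynomial equivalence.

**Theorem 3.** Every presentation of a torsion-free abelian group is incompressible. So is every presentation of a finitely generated group $(G;\cdot)$.

**Theorem 4.** In every presentation of $(\mathbb Z;+)$, the set $\mathbb N$ is regular and the order is automatic.

Theorems 3 and 1(c) answer the two questions of [1] above, and Theorem 4 solves the problem recorded in [7].

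## 2. Standard facts

We use the following facts. See [8, 16] for (F1)–(F3) and [14] for (F4).

- **(F1)** Relations first-order definable, with parameters, from automatic relations are automatic. The length-lexicographic order (llex) and the relations $|u|\le|v|+k$ are automatic.
- **(F2)** An automatic partial function is computable in polynomial time. Its value is longer than its longest argument by at most a constant.
- **(F3)** The set of lengths of the words of a regular language $L$ is eventually periodic. Also $|L^{\le n+1}|\le C|L^{\le n}|$ for some $C$ and all large $n$.
- **(F4)** For regular $L$, either $|L^{\le n}|\ge2^{\varepsilon n}$ for some $\varepsilon>0$ and all large $n$, or $L$ is a finite union of languages $u_0v_1^*u_1\cdots v_k^*u_k$. If $|L^{\le n}|=o(n^2)$, then $L$ has boundedly many words of each length.

Keeping only the llex-least name of each element changes neither $r$ nor $s$, nor which relations are automatic. So we assume that all presentations are bijective.

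## 3. Presentations of (ℕ;S)

### 3.1. Two tools

An *automatic forest* is an infinite regular language $V$ with an automatic partial parent function that makes $V$ a disjoint union of **finite** rooted trees. We traverse it by Euler tours, as in reversible simulation [10].

**Lemma 5.** Let $V$ be an automatic forest, and let $v\mapsto v^+$ and $v\mapsto v^-$ be automatic injections with disjoint images. There is a presentation $\psi:V^+\cup V^-\to\mathbb N$ of $(\mathbb N;S)$ that lists the trees one after another, in llex order of their roots. The value $\psi(v^+)$ is at least the depth of $v$. If $v$ is a root, then $\psi(v^-)$ is at least the size of its tree.

*Proof.* Order siblings by llex, and regard all roots as siblings. The successor of $v^+$ is $u^+$, where $u$ is the first child of $v$, or $v^-$ if $v$ is a leaf. The successor of $v^-$ is $u^+$, where $u$ is the next sibling of $v$. If there is no next sibling, it is $u^-$, where $u$ is the parent of $v$.

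This function is automatic by (F1). It traverses each tree depth first and then moves to the next root. The trees are finite, so it visits every word exactly once. The inequalities follow. ∎

Our *machines* are deterministic. They have a read-only unary input of length $x\ge1$ with a two-way head, and either finitely many work tapes or finitely many counters. A work tape is stored as a nonempty word, which is extended when necessary and never shortened. A machine may sense the ends of this word. An *ordinary* machine does not sense the right ends of its work tapes.

A *configuration* is any choice of state, input, head positions and storage contents, whether reachable or not. We encode it as the convolution of the input and the storage words. Counters are unary, and the state and heads are recorded by marking letters. The *size* of a configuration is the length of its code. The initial configuration $I_x$ has size $x$.

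The configurations form a regular language. The one-step function is automatic, has boundedly many preimages at each point, and changes size by at most one. For tape machines it never decreases size.

The next lemma is a quantitative form of an idea going back to Davis [5].

**Lemma 6.** Suppose an ordinary machine $P$ halts from each $I_x$, after $\tau(x)$ steps. There is a machine $P^*$ with the same kind of storage such that:

1. $P^*$ runs for at least $\tau(x)$ steps from $I_x$.
2. From **every** configuration of size $n$ with input $x$, it halts within $(n+\tau(x)+2)^{O(1)}$ steps.
3. In the counter case, a run ending in a configuration of size $m$ has at most $m$ steps and starts at size at most $2m$.

*Proof.* Add a clock holding a number $t$. It is either a tape of length $t+1$ or a pair of counters with sum $t$. The machine $P^*$ repeats the following round.

- Simulate at most $t$ steps of $P$, and halt if $P$ halts.
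- Erase the storage of $P$, reset its state and heads, rewind the clock, and increase $t$ by one.

Property 1 is clear. From any configuration, a round or the remainder of a round takes time linear in the current size, and increases the size by $O(t+1)$. After at most two rounds, a complete reset has taken place. Each later round simulates the true computation on input $x$. So $P^*$ halts within $\tau(x)+O(1)$ rounds, during which $t=O(n+\tau(x))$. This proves property 2.

For property 3, add an *age* counter that is incremented at every step. ∎

### 3.2. Proof of Theorem 2

**Necessity.** Write $r=r_\psi$, and let $w_i$ be the name of $i$. By (F2), $|w_i|=O(i+1)$. By (F3), $r(n)+1\ge|L^{\le n}|=\Omega(n)$.

To compute $r(n)$, first compute $|L^{\le n}|$ by counting paths in a deterministic automaton. Then generate $w_0,w_1,\dots$ until that many words of length at most $n$ have appeared. This takes time polynomial in $r(n)$. If $L$ has exponential growth, then $g=(r+2)^k$ satisfies (T) for sufficiently large $k$.

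Otherwise, by (F4), a word of length $m$ can be stored as a tuple of exponents in $O(\log m)$ bits. In that space we can run a synchronous automaton on two stored words. Hence we can test equality, and find successors by exhaustive search. For each $w\in L^{\le n}$, generate $w_0,w_1,\dots$ until $w$ appears, and keep the largest index found. This uses space $O(\log r(n))$. So $g=(r+2)^k$ satisfies (S) for sufficiently large $k$.

**Sufficiency.** In both cases there is an ordinary machine $P$ with
$$g(x)\le\tau(x)\le(g(x)+2)^{O(1)}.$$
It computes $g(x)$ and then counts down from it. In case (T) we use a tape machine. In case (S) we use a counter machine, by the usual simulation of tapes by counters [11]. The time bound holds because the tape contents are coded by numbers polynomial in $g(x)$, and the simulated computation has at most $x\,2^{O(\log g(x))}$ steps.

Take $P^*$ from Lemma 6. In both cases, $v^+$ and $v^-$ will be copies of $v$ over two disjoint alphabets, so they have length $|v|$.

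*Case (S).* Let $V$ be the set of configurations of $P^*$, and let the parent function be the one-step function. By properties 2 and 3 this is an automatic forest. Apply Lemma 5. The vertex $I_n$ has depth at least $g(n)$, so $r(n)\ge g(n)$.

A vertex of size at most $n$ has input $x\le n$. Its root therefore has size at most some $X=g(n)^{O(1)}$. By property 3, all vertices of its tree and of all earlier trees have size at most $2X$. There are only $X^{O(1)}$ such counter configurations. Thus $r(n)\le g(n)^{O(1)}$.

*Case (T).* Let $F$ be the one-step function of $P^*$, with at most $b$ preimages at each point. We record histories, following Bennett [2]. Let $V$ consist of all convolutions $(C,h)$, where $C$ is a configuration and $h\in\{1,\dots,b\}^*$. Define
$$F'(C,h)=(F(C),hi),$$
where $i$ is the llex rank of $C$ among the preimages of $F(C)$.

The partial function $F'$ is automatic and injective, and never decreases length. Its forward orbits terminate by property 2. Its backward orbits terminate because $h$ shortens. Taking $(F')^{-1}$ as the parent function gives an automatic forest of paths, in which each root is a shortest vertex of its path. Apply Lemma 5.

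The root $(I_n,\varepsilon)$ has length $n$, and its tree has at least $g(n)$ vertices. So $r(n)\ge g(n)$. Conversely, every vertex of length at most $n$ has a root of length at most $n$. The trees with such roots are listed first. There are $2^{O(n)}$ of them, each with $g(n)^{O(1)}$ vertices by property 2. Since $g(n)\ge2^n$, we obtain $r(n)\le g(n)^{O(1)}$. ∎

### 3.3. Proof of Theorem 1

**(a)** We may assume that $f$ is nondecreasing. Choose a counter machine that halts on every input with $\tau(x)\ge f(3^x)$, and form $P^*$. Replace its input tape by two counters holding the distances from the head to the two ends. The configuration space is then $Q\times\mathbb N^k$, where $Q$ is the set of states. In $I_x$, the first counter is $x-1$ and the others are zero.

We use Minsky's prime coding [11]. Any integer $m\ge1$ represents the $k$ counter values given by the exponents of the first $k$ primes in $m$. A step has the form
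$$(q,m)\mapsto(q',m\alpha/\beta),\qquad \beta\mid m.$$
Whether a step is possible, and the triple $e=(q',\alpha,\beta)$, depend only on $q$ and on $m$ modulo the product of these primes. Let $E$ be the finite set of these triples, and let $\bar Q$ be a copy of $Q$.

On $(Q\sqcup E\sqcup\bar Q)\times\mathbb N^2$, define a parent function as follows, where $e=(q',\alpha,\beta)$:
$$
\begin{aligned}
(q,m,0)&\mapsto(e,m,0)&&\text{if }m\ge1\text{ and }e\text{ is the step at }(q,m),\\
(e,u,v)&\mapsto(e,u-\beta,v+\alpha)&&\text{if }u\ge\beta,\\
(e,0,v)&\mapsto(\bar q',0,v),\\
(\bar q,u,v)&\mapsto(\bar q,u+1,v-1)&&\text{if }v\ge1,\\
(\bar q,u,0)&\mapsto(q,u,0).
\end{aligned}
$$
All other vertices are roots.

A path avoiding labels in $Q$ is finite in both directions. So an infinite path in either direction contains infinitely many vertices $(q,m,0)$ with $m\ge1$, and consecutive ones are related by one step of $P^*$. An infinite forward path contradicts property 2. An infinite backward path would decrease the age forever. Each vertex has finitely many children, so all trees are finite by König's lemma.

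Number the labels $0,\dots,\sigma-1$, with the initial state numbered $0$. Encode $(\lambda,u,v)$ by $a^{2(\sigma u+\lambda)}b^v$. This is a bijection onto $V=(aa)^*b^*$. The parent function tests only thresholds and residues of the two exponents, and changes them by bounded amounts. It is therefore automatic. Apply Lemma 5 with $w^+=w$ and $w^-=aw$. The resulting domain is exactly $a^*b^*$.

The vertex $(0,2^{x-1},0)$ represents $I_x$. It has length $\sigma2^x$ and depth at least $f(3^x)$. For large $n$, choose $x$ with
$$\sigma2^x\le n<\sigma2^{x+1}\le3^x.$$
Then $r(n)\ge f(3^x)\ge f(n)$.

Say this holds for all $n\ge N$. Exchange the values of the empty word and of a word $w$ with $\psi(w)\ge\max(\psi(\varepsilon),f(N))$. This finite change preserves automaticity, decreases no value of $r$, and gives $r(n)\ge f(n)$ for every $n$.

**(b)** Computability was proved in §3.2. Suppose $|L^{\le n}|=o(n^2)$. Label each word by $(m,j)$, where $m$ is its length and $j$ is its lexicographic rank among the words of $L$ of that length. By (F4), $j$ is bounded. By (F2), applied to the successor and its inverse, the successor changes length by a bounded amount.

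For fixed $j,j',d$, the set of $m$ for which the successor sends $(m,j)$ to $(m+d,j')$ is eventually periodic, by (F1) and (F3). Let $p$ be a common period of these finitely many sets.

Let $(m_i,j_i)$ label the name of $i$. Since $m_i\to\infty$, for large $i$ the pair $(m_i\bmod p,\,j_i)$ determines both the next such pair and $m_{i+1}-m_i$. The increments are therefore eventually periodic. Hence $m_i=\delta i+O(1)$ with $\delta>0$, and $r(n)=n/\delta+O(1)$.

**(c)** Apply (a) to the computable function $n\mapsto r_{\psi_0}(f(n))+1$. The number $r_\psi(n)$ then has a $\psi$-name of length at most $n$, but no $\psi_0$-name of length at most $f(n)$. ∎

## 4. Torsion-free abelian groups

For a subset $B$ of an abelian group, $mB$ is the $m$-fold sumset and $m\cdot B=\{mb:b\in B\}$. We call $B$ *symmetric* if $0\in B=-B$.

Fix a presentation of a nonzero torsion-free abelian group $G$, with length function $\ell$. Such a group has finite rank [8].

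### 4.1. A filtration by length

By (F2), choose an integer $c\ge1$ such that
$$\ell(0)\le c,\qquad \ell(-x)\le\ell(x)+c,\qquad \ell(x+y)\le\max(\ell(x),\ell(y))+c.$$
Put $B_n=\{x:\ell(x),\ell(-x)\le c(n+1)\}$. These are increasing finite symmetric sets, and
$$\{x:\ell(x)\le cn\}\subseteq B_n\subseteq\{x:\ell(x)\le c(n+1)\}.\tag{1}$$

**Lemma 7.** There are an integer $K$, and for each prime $p$ an integer $h(p)\ge1$ and a finite set $R_p\subseteq G$, such that for all $n$:

- **(B1)** $2B_n\subseteq B_{n+1}$;
- **(B2)** $B_{n+1}$ is covered by $K$ translates of $B_n$;
- **(B3)** $B_n\subseteq p\cdot B_{n+h(p)}+R_p$.

*Proof.* (B1) follows from the choice of $c$.

By (1) and (F3), $|B_{n+1}|\le K_0|B_n|$ for some $K_0$ and all $n$. For $n\ge1$, take a maximal $X\subseteq B_{n+1}$ for which the sets $x+B_{n-1}$, $x\in X$, are disjoint. Then $|X|\le|B_{n+2}|/|B_{n-1}|\le K_0^3$. By maximality,
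$$B_{n+1}\subseteq X+2B_{n-1}\subseteq X+B_n.$$
Enlarging the constant to cover $n=0$ gives (B2).

If $G$ has rank $k$, any $k+1$ elements satisfy an integer relation with coprime coefficients. Thus $G/pG$ is finite. Let $R_p$ be a set of coset representatives. Each $x$ is uniquely $py+\rho$ with $\rho\in R_p$. The map $x\mapsto y$ is automatic by (F1), so (F2) and (1) give (B3). ∎

### 4.2. Each level is controlled by the previous one

The next lemma is a variant of Tsankov's combinatorial theorem [16]. We use his choice of widely separated primes. In place of his appeal to Freiman's theorem, we use a disjoint-translates argument of Gleason, in the form found in [4].

**Lemma 8.** Let $W$ be a torsion-free abelian group, and let $\{0\}=F_0\subseteq F_1\subseteq\cdots$ be symmetric subsets. Suppose that, for all $j$ and all primes $p$,

- $2F_j\subseteq F_{j+1}$;
- $F_{j+1}$ is covered by $K$ translates of $F_j$;
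- $F_j\subseteq p\cdot F_{j+h(p)}$.

Then $F_1=\{0\}$.

*Proof.* Suppose not. The sets $F_j$ are finite, so for $j\ge1$ the group $\Lambda_j=\langle F_j\rangle$ is a nonzero free abelian group of finite rank.

*Claim.* For each prime $p$ and each $j\ge1$, there are $i\in[j,j+h(p)-1]$ and $x\in F_{i+1}$ whose order modulo $\Lambda_i$ is at least $p$ (possibly infinite).

Otherwise, each quotient $\Lambda_{i+1}/\Lambda_i$ in this range is finite of order prime to $p$. So is $\Lambda_{j+h(p)}/\Lambda_j$. But $\Lambda_j\subseteq p\cdot\Lambda_{j+h(p)}$, so this quotient maps onto the nontrivial $p$-group $\Lambda_{j+h(p)}/p\cdot\Lambda_{j+h(p)}$. This proves the claim.

Let $d=K^2+1$. Choose primes $p_d,p_{d-1},\dots,p_1$, in that order, such that
$$p_s>K^{\,2+h(p_{s+1})+\dots+h(p_d)}.$$
By the claim there are indices $0=j_0<j_1<\dots<j_d$ with $j_s-j_{s-1}\le h(p_s)$, and elements $x_s\in F_{j_s+1}$ of order at least $p_s$ modulo $\Lambda_{j_s}$.

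Put $A=F_{j_d+1}$. The set $2A\subseteq F_{j_d+2}$ meets at most $K^{j_d+2-j_s}<p_s$ cosets of $\Lambda_{j_s}$. Hence there is a least $k\ge1$ with $kx_s\notin2A+\Lambda_{j_s}$. Choose $a\in2A$ congruent to $(k-1)x_s$ modulo $\Lambda_{j_s}$, and put $y_s=a+x_s$. Then
$$y_s\in3A\cap\Lambda_{j_s+1},\qquad y_s\notin2A+\Lambda_{j_s}.$$

For $s<s'$ we have $y_s\in\Lambda_{j_{s'}}$, so $y_{s'}-y_s\notin2A$. Thus the $d$ sets $y_s+A$ are pairwise disjoint. They lie in $4A\subseteq F_{j_d+3}$, which has at most $K^2|A|$ elements. This contradicts $d>K^2$. ∎

The group $G$ need not be divisible, so Lemma 8 does not apply to it directly. We apply it to a limit in which the remainders $R_p$ vanish.

**Proposition 9.** There are positive integers $q,t,n_0$ such that
$$q\cdot B_{n+1}\subseteq tB_n\qquad\text{for all }n\ge n_0.\tag{2}$$

*Proof.* It suffices to find $i\ge1$ with this property: for all $n\ge i$ and $x\in B_{n+1}$, some $k\in[1,i]$ satisfies $kx\in iB_n$. We can then take $q=i!$, $t=i\cdot i!$ and $n_0=i$.

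Suppose there is no such $i$. For each $i\ge1$, choose $n_i\ge i$ and $x_i\in B_{n_i+1}$ with
$$kx_i\notin iB_{n_i}\qquad(1\le k\le i).\tag{3}$$

Let $G^*$ be the ultrapower of $G$ by a nonprincipal ultrafilter on the indices $i$. Let $B_j^*$ consist of the classes of sequences $(b_i)$ with $b_i\in B_{n_i+j}$. Define the subgroup
$$H=\{z\in G^*:kz\in\langle B_0^*\rangle\text{ for some }k\ge1\}.$$
Then $W=G^*/H$ is torsion-free. Let $F_j$ be the image of $B_j^*$ in $W$. These are increasing symmetric sets with $F_0=\{0\}$.

We check the three hypotheses of Lemma 8. The first follows from (B1). The second follows from (B2), because a choice among $K$ translates for each $i$ is constant on a set in the ultrafilter. For the third, $n_i\to\infty$ implies $R_p\subseteq B_{n_i}$ for all large $i$. So (B3) gives
$$B_j^*\subseteq p\cdot B_{j+h(p)}^*+B_0^*,$$
and hence $F_j\subseteq p\cdot F_{j+h(p)}$.

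By Lemma 8, the class of $(x_i)$ belongs to $H$. So there are fixed $k,m\ge1$ with $kx_i\in mB_{n_i}$ for infinitely many $i$. This contradicts (3) once $i\ge\max(k,m)$. ∎

### 4.3. Proof of Theorem 3

Fix an embedding $\mathbb Z^k\subseteq G\subseteq\mathbb Q^k$, independently of the presentation. Let $\operatorname{den}(x)$ be the least positive integer $m$ with $mx\in\mathbb Z^k$, and put
$$\operatorname{ht}(x)=1+\log\max(\operatorname{den}(x),\|x\|_\infty).$$
We show that every presentation satisfies
$$\ell(x)+1=\Theta(\operatorname{ht}(x)).\tag{4}$$
Applying (4) to two presentations gives $s_{\psi,\psi_0}(n)=O(n)$.

Let $m_0$ be a common denominator of $B_{n_0}$. By (2) and induction, the elements of $B_{n_0+j}$ have norm $O(t^j)$ and denominator dividing $m_0q^j$. Together with (1), this gives $\operatorname{ht}(x)=O(\ell(x)+1)$.

Conversely, the standard basis lies in some $B_m$. By (B1), each nonzero $y\in\mathbb Z^k$ lies in $B_{m+\lceil\log_2\|y\|_1\rceil}$. So $y=\operatorname{den}(x)\,x$ has length $O(\operatorname{ht}(x))$. We recover $x$ from $y$ by at most $\log_2\operatorname{den}(x)$ exact divisions in $G$, each by a prime factor of $m_0q$. These divisions are finitely many automatic partial functions, so each adds $O(1)$ to the length. This proves (4).

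Now let $G$ be a finitely generated group with a presentation. By Oliver and Thomas [12], $G$ has a normal subgroup $N\cong\mathbb Z^k$ of finite index $m$. The centre $Z$ of the centralizer of $N$ contains $N$ and is definable with parameters. So $A=\{z^m:z\in Z\}$ is a definable subgroup of $N$ of finite index in $G$.

Every presentation of $G$ restricts to a presentation of $A$. Write $g=au$, with $a\in A$ and $u$ in a fixed finite transversal. By (F2), $|\ell(g)-\ell(a)|=O(1)$ in every presentation. The result for $G$ follows from that for $A$. ∎

## 5. The order of ℤ is always regular

Now let $G=\mathbb Z$. Keep the notation of §4 and put $M_n=\max B_n$. We first show that the sets $B_n$ are intervals up to a bounded shift of the index. We then use this to recognize signs.

### 5.1. The filtration is close to a filtration by intervals

We use Freiman's theorem in the following form [15, Chapter 5]. If $B\subseteq\mathbb Z$ is finite and nonempty and $|2B|\le K|B|$, then
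$$B\subseteq\Big\{v_0+\sum_{i=1}^d a_iv_i:0\le a_i<N_i\Big\}$$
for some integers $v_i,N_i$, where $d$ and $N_1\cdots N_d/|B|$ are bounded in terms of $K$. We need a standard refinement, whose proof we include.

**Lemma 10.** For all positive integers $K,u$ there is an integer $C$ with the following property. If $B\subseteq\mathbb Z$ is finite and symmetric and $|2B|\le K|B|$, then there are a homomorphism $\pi:\mathbb Z^d\to\mathbb Z$ and a compact convex symmetric set $\Omega\subseteq\mathbb R^d$ with
$$B\subseteq\pi(\Omega\cap\mathbb Z^d),\qquad|\Omega\cap\mathbb Z^d|\le C|B|,\qquad\ker\pi\cap u\Omega=\{0\}.$$

*Proof.* Since $B\subseteq B-B$, Freiman's theorem gives the first two conditions with bounded $d$, with $\pi(a)=\sum a_iv_i$ and $\Omega=\prod[-N_i,N_i]$.

Suppose $0\ne v\in\ker\pi\cap u\Omega$. Dividing by the greatest common divisor of its coordinates, we may assume that $v$ is primitive. Project along $\mathbb Rv$. The lattice becomes $\mathbb Z^d/\mathbb Zv\cong\mathbb Z^{d-1}$, the map $\pi$ factors through it, and the first condition is preserved.

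Every lattice point in the image of $\Omega$ has a lattice preimage in $\Omega+[0,1]v\subseteq(u+1)\Omega$. Moreover, for every positive integer $m$,
$$|m\Omega\cap\mathbb Z^d|\le(2m)^d\,|\Omega\cap\mathbb Z^d|.$$
Indeed, if two lattice points of $m\Omega$ are congruent modulo $2m$, their difference divided by $2m$ belongs to $\Omega\cap\mathbb Z^d$.

So the projection multiplies the number of lattice points by at most $(2u+2)^d$. After at most $d$ projections, the third condition holds. ∎

**Proposition 11.** There is an integer $e$ such that $[-M_n,M_n]\cap\mathbb Z\subseteq B_{n+e}$ for all $n$.

*Proof.* It suffices to treat large $n$, so assume $1\in B_n$. Put $u=\max(3,q+t)$, with $q,t$ from (2).

*Step 1: locally additive maps are linear.* Let $\mathcal H_n$ be the finite-dimensional rational vector space of maps $\varphi:B_n\to\mathbb Q$ such that
$$b_1+\dots+b_m=0\ \Longrightarrow\ \varphi(b_1)+\dots+\varphi(b_m)=0\qquad(m\le u,\ b_i\in B_n).$$

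Let $n\ge n_0$. By (2), each $x\in B_{n+1}$ satisfies a relation $qx+b_1+\dots+b_t=0$ with $b_i\in B_n$. This relation has at most $u$ terms. Hence the restriction map $\mathcal H_{n+1}\to\mathcal H_n$ is injective.

The dimensions are therefore eventually constant, and from then on all restriction maps are bijective. For large $n$, each $\varphi\in\mathcal H_n$ thus extends compatibly to all later $B_m$. Their union is $\mathbb Z$, and the extension is additive because $u\ge3$. Consequently
$$\varphi(x)=x\,\varphi(1)\qquad(\varphi\in\mathcal H_n,\ x\in B_n).\tag{5}$$

*Step 2: positive density.* By (B1) and (B2), Lemma 10 applies to $B_n$. For each $x\in B_n$ choose $\lambda(x)\in\Omega\cap\mathbb Z^d$ with $\pi(\lambda(x))=x$. If $b_1+\dots+b_m=0$ with $m\le u$, then
$$\lambda(b_1)+\dots+\lambda(b_m)\in\ker\pi\cap u\Omega=\{0\}.$$
So each coordinate of $\lambda$ belongs to $\mathcal H_n$. By (5), $\lambda(M_n)=M_n\lambda(1)$. Since $\lambda(1)\ne0$, convexity shows that $\Omega$ contains the distinct lattice points $j\lambda(1)$ for $0\le j\le M_n$. Therefore
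$$M_n\le C|B_n|,$$
with $C$ independent of $n$.

*Step 3: filling the interval.* The image $\bar B$ of $B_n$ in $\mathbb Z/M_n\mathbb Z$ is a symmetric generating set with at least $|B_n|/3\ge M_n/(3C)$ elements. Along a geodesic $g_0,g_1,\dots$ in its Cayley graph, the sets $g_{3i}+\bar B$ are pairwise disjoint. So the diameter is at most $9C$.

Every integer $z$ with $|z|\le M_n$ can thus be written as $y+kM_n$ with $y\in(9C)B_n$. Necessarily $|k|\le9C+1$. Since $\pm M_n\in B_n$, we get $z\in(18C+1)B_n$. Now apply (B1). ∎

**Corollary 12.** There are positive integers $C_1$ and $D_k$, for $k\ge0$, such that:

(i) if $|x|\le|y|$, then $\ell(x)\le\ell(y)+C_1$;

(ii) if $y\ne0$ and $\ell(x)\le\ell(y)+k$, then $|x|\le D_k|y|$.

*Proof.* For (i), put $n=\lceil\ell(y)/c\rceil$. Then $y\in B_n$, so $x\in B_{n+e}$. Apply (1).

For (ii), note that (2) gives $M_{n+1}\le tM_n$ for $n\ge n_0$. Take the least $n\ge n_0$ with $M_n\ge|y|$. Then $M_n\le\max(t,M_{n_0})\,|y|$ and $y\in B_{n+e}$. By (1), $x\in B_{n+e+1+k}$. Hence $|x|\le t^{e+1+k}M_n$. ∎

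### 5.2. Proof of Theorem 4

*Comparing the signs of nearby integers.* Let $E(x,y)$ hold if $x,y\ne0$ and
$$y-x\in\{-1,0,1\}\quad\text{or}\quad\ell(y-x)+C_1<\ell(x).$$
This relation is automatic by (F1). By Corollary 12(i), the second alternative implies $|y-x|<|x|$. So $E(x,y)$ always implies $xy>0$.

Put $D=D_{C_1}$. By Corollary 12(ii), $E(x,y)$ holds whenever $xy>0$ and
$$|y-x|\le\max\big(1,\,|x|/(2D)\big).\tag{6}$$

*Comparing signs at nearby lengths.* For fixed $k$, let
$$\Sigma_k=\{(x,y):xy>0,\ |\ell(x)-\ell(y)|\le k\}.$$
Take $(x,y)\in\Sigma_k$ and put $\mu=\min(|x|,|y|)$. By Corollary 12(ii), $|x-y|\le D_k\mu$. Move monotonically from $x$ to $y$ in steps of size
$$\max\big(1,\lfloor\mu/(2D)\rfloor\big)\ge\mu/(4D),$$
with a shorter last step if necessary. Each step satisfies (6), and there are at most $4DD_k$ steps.

So $\Sigma_k$ consists exactly of the pairs of nonzero integers that satisfy the length condition and are joined by an $E$-path of at most $4DD_k$ steps. By (F1), $\Sigma_k$ is automatic.

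*Fixing one sign at each length.* Let $m_1<m_2<\cdots$ be the lengths of the names of nonzero integers. By (F3), the gaps $m_{i+1}-m_i$ are at most some $k$. Let $z_i$ be the nonzero integer with the llex-least name of length $m_i$. By (F1), the set $\{z_i\}$ and the relation $\{(z_i,z_{i+1})\}$ are automatic. By (F1) and (F3), the set
$$J=\{m_i:(z_i,z_{i+1})\notin\Sigma_k\}=\{m_i:z_iz_{i+1}<0\}$$
is eventually periodic.

The sign of $z_i$ is determined by the sign of $z_1$ and the parity of $|J\cap[0,m_i)|$. The parity of $|J\cap[0,m)|$ is an eventually periodic function of $m$. Therefore $P=\{z_i:z_i>0\}$ is regular. Finally,
$$x>0\iff\exists z\,\big(z\in P\ \wedge\ (x,z)\in\Sigma_k\big).$$
So the positive integers form a regular set. The order is automatic because $x<y$ if and only if $y-x>0$. ∎

**Corollary 13.** A relation on $\mathbb Z$ is automatic in every presentation of $(\mathbb Z;+)$ if and only if it is first-order definable in $(\mathbb Z;+,<)$.

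*Proof.* Definable relations are automatic by Theorem 4 and (F1). For the converse, consider the signed binary and signed ternary presentations, and split the relation by the signs of its coordinates. The Cobham–Semenov theorem [13] states that a subset of $\mathbb N^k$ that is automatic in both bases is definable in $(\mathbb N;+)$. Apply it to each part. ∎
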